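\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\mB}{\mathcal B}
\newcommand{\mE}{\mathcal E}
\newcommand{\mO}{\mathcal O}
\newcommand{\mS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title[The automorphic functional and one reflection]
{A short proof of the Gurevich--Kazhdan formula for the automorphic
functional on a minimal representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

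\begin{abstract}
Gurevich and Kazhdan expressed the $G(F)$-invariant functional on the minimal
representation of a split group of type $D$ or $E$ over a function field as a
sum over rational points plus boundary terms. We deduce their formula from the
invariance of the functional under one simple reflection and the
Riemann--Roch theorem. The argument is the same for all the groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Groups and models}
Let $F$ be a global function field of odd characteristic, with adele ring $\A$
and discriminant $\Delta_F$. Let $G$ be a split simply connected group of type
$D$ or $E$, and let $\Pi=\otimes'_v\Pi_v$ be the minimal representation of
$G(\A)$.

We consider the maximal parabolic subgroups $P=LV$ listed in \eqref{table}. The
radical $V$ is abelian ($S$-pairs) or a Heisenberg group of dimension $2n+3$
($H$-pairs). Each such $P$ gives a model $\mS(X(\A))$ of $\Pi$ in functions on
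a variety $X$. For an $H$-pair there is also a map $\iota$ from this model to
functions on a cone $Y$. Summation over rational points defines functionals
$\theta_X$ and $\theta_Y$. The Jacquet module of $\Pi$ gives two more objects:
a regularized value $p$ at the vertex of the cone, and a boundary map $\mB$
onto the minimal representation of $G_1=[L,L]$.

\subsection{Main Theorem}
Let $\theta_{G,L}$ be the $G(F)$-invariant functional on $\Pi$ whose Fourier
coefficients along $V$ are the evaluations at rational points of the cone. Let
$\theta_{G_1,M_1}$ be its analogue for $G_1$. The main theorem of Gurevich and
Kazhdan \cite[Theorem 6.1]{GK} is the following.

\begin{Thm}\label{main}
Let $(G,L)$ be an admissible pair. For an $S$-pair,
\[
\theta_{G,L}=\theta_X+p+|\Delta_F|^{1/2}\,\theta_{G_1,M_1}\circ\mB .
\]
For an $H$-pair,
\[
\theta_{G,L}=|\Delta_F|^{-\frac{n+3}{2}}\theta_X+\theta_Y\circ\iota+p
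+|\Delta_F|^{1/2}\,\theta_{G_1,M_1}\circ\mB .
\]
\end{Thm}

Our $p$ is written $p_X$ or $p_Y\circ\iota$ in \cite{GK}. The coefficient of
$\theta_X$ in the second formula depends on how $\iota$ is scaled. We determine
it for every scaling; see Remark \ref{scaling}. We do not need the assumption
of \cite{GK} that the genus is positive.

The proof in \cite{GK} realizes $\Pi$ by residues of an Eisenstein series, and
computes their constant terms and one Fourier coefficient pair by pair. The
coefficient of $\theta_X$ for $H$-pairs is taken there from Kazhdan and
Polishchuk \cite[Theorem 8.2.1]{KP}, who had found the shape of the second
formula with two constants undetermined in general. We use none of these
results.

\subsection{The method}
Let $\alpha$ be the simple root defining $P$. Invariance under $P(F)$ gives the
formula up to its coefficients. Invariance under the reflection $s_\alpha$ then
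determines each coefficient.
\begin{itemize}
\item For $H$-pairs, $s_\alpha$ takes one term of $\theta_X$ to one term of
$\theta_Y$.
\item It takes one Fourier coefficient of $\theta_{G_1,M_1}\circ\mB$ to an
integral over a line in the cone. The factor $|\Delta_F|^{1/2}$ is the volume
of a compact open subgroup of this line.
\item It relates $p$ to the growth of a sum over a line through the vertex.
This growth is given by Riemann--Roch.
\end{itemize}
We quote only what is needed to state the theorem: the local description of
$\Pi_v$, and the fact that $\Pi$ is automorphic.

\begin{Remark}
The reduction to finitely many constants follows \cite{KP} and \cite{GK}; for
the uniqueness argument see also \cite{KoS}. Comparing Fourier coefficients by
Weyl conjugation and exchange of roots is a standard device, applied to minimal
automorphic forms in \cite{GRS} and \cite[Theorems A, B]{GGKPS}. The third step
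adapts Hecke's way of recovering the constant term of a modular form from its
other coefficients. It also uses a test function that kills a boundary term, in
the spirit of \cite{BK}. For type $D$ over number fields, summation formulae of
this kind are due to Getz \cite{Getz}, who uses a truncated theta lift, and to
Hsu \cite{Hsu}.
\end{Remark}

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains notation and the Riemann--Roch computation.
Sections \ref{sec:local} and \ref{sec:global} state the quoted facts and define
the terms of the formula. Theorem \ref{main} is proved in Section
\ref{sec:main}. Our normalization of $\theta_{G,L}$ is the one in the
introduction of \cite{GK}. In the body of that paper the functional is instead
a residue divided by an explicit constant. Section \ref{sec:eis} shows that the
two agree, and is not used elsewhere.

\section{Preliminaries}\label{sec:prelim}

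\subsection{The field}
Let $\bF_q$ be the field of constants of $F$ and $g$ the genus, so that
$|\Delta_F|=q^{2g-2}$. Put $\mO=\prod_v\mO_v$. Fix a non-trivial character
$\psi$ of $F\backslash\A$ and an idele $a$ such that $\psi_v$ has conductor
$a_v^{-1}\mO_v$. Then $|a|=|\Delta_F|^{-1}$. We use the measure on $\A$ for
which $F\backslash\A$ has volume one. Thus $\vol(\mO)=q^{1-g}$ and
\begin{equation}\label{volume}
\vol(a^{-1}\mO)=|\Delta_F|^{1/2}.
\end{equation}
The zeta function $\zeta(s)=\prod_v\zeta_v(s)=\sum_{D\ge0}q^{-s\deg D}$
satisfies
\begin{equation}\label{FE}
\zeta(-d)=q^{(g-1)(2d+1)}\zeta(d+1)\neq0\qquad(d\ge1).
\end{equation}

\subsection{The divisor function}
For an idele $r$ put $\sigma(r,s)=\sum_{0\le D\le\dv(r)}q^{s\deg D}$. This
vanishes when $|r|>1$.

\begin{Lem}\label{RR}
For $d\ge1$,
\[
\lim_{|r|\to0}|r|^{d+1}\sum_{b\in F^\times}\sigma(abr,d)=\zeta(-d).
\]
\end{Lem}

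\begin{proof}
Let $E=\dv(ar)$. Replace $D$ by $\dv(abr)-D$ in the definition of $\sigma$, and
sum over $b$ first. This gives
\[
|ar|^{d+1}\sum_{b\in F^\times}\sigma(abr,d)
=\sum_{D\ge0}q^{-(d+1)\deg D}\cdot\frac{q^{h^0(E-D)}-1}{q^{\deg(E-D)}} .
\]
The fraction lies between $0$ and $q$. By Riemann--Roch it tends to $q^{1-g}$
for each $D$ as $\deg E\to\infty$. By dominated convergence the right side
tends to $q^{1-g}\zeta(d+1)$. Divide by $|a|^{d+1}$ and use \eqref{FE}.
\end{proof}

\subsection{Group notation}
Fix a pinning of $G$ over $\bF_q$, with maximal torus $T$, maximal unipotent
subgroup $N$ and root subgroups $N_\eta$. Let $P=LV$ be the standard maximal
parabolic subgroup defined by a simple root $\alpha$, and put $N_L=N\cap L$.
The fundamental weight $\omega$ attached to $\alpha$ is a character of $L$. We
write $Z_L\simeq\mathbb G_m$ for the central torus of $L$, and
$s_\alpha\in G(\bF_q)$ for the standard representative of the reflection.

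The dual of the vector space $V/[V,V]$ has a basis $y_\eta$, indexed by the
roots $\eta$ that contain $\alpha$ with coefficient one. Let $\|\cdot\|$ be the
maximum norm in this basis. A vector $y$ defines the character
$\psi_y=\psi\circ y$ of $V$. The group $L$ acts by $y^l(h)=y(lhl^{-1})$. In
particular $y_\eta^t=\eta(t)y_\eta$ for $t\in T$, and $N_L$ fixes $y_\alpha$.
The cone $Y$ is the $L$-orbit of $y_\alpha$.

The group $L(F)$ is transitive on $Y(F)$. Indeed, it is transitive on the
rational points of the flag variety $Y/\mathbb G_m$. If $\beta$ is a simple
root adjacent to $\alpha$, then $\beta^\vee(F^\times)$ is transitive on
$F^\times y_\alpha$.

\section{Minimal representations}\label{sec:local}

\subsection{Admissible and weakly admissible pairs}
The \emph{admissible} pairs are those in the first column below. For each of
them $\alpha$ is an end of the Dynkin diagram, at distance $d\ge1$ from the
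branch node. Its neighbour $\beta$ defines a parabolic subgroup $M_1U$ of
$G_1=[L,L]$ with $U$ abelian.
\begin{equation}\label{table}
\begin{array}{|c|c|c|c|}\hline
(G,L)&\text{type}&d&(G_1,M_1)\\ \hline
(D_k,D_{k-1}),\ k\ge4&S&k-3&(D_{k-1},D_{k-2})\\
(E_6,D_5)&S&2&(D_5,A_4)\\
(E_7,E_6)&S&3&(E_6,D_5)\\
(E_6,A_5)&H&1&(A_5,A_2\times A_2)\\
(E_7,D_6)&H&2&(D_6,A_5)\\
(E_8,E_7)&H&4&(E_7,E_6)\\ \hline
\end{array}
\end{equation}
The pairs in the first and last columns are \emph{weakly admissible}. A pair in
the last column is an $S$-pair, and its parameter is $d-1$.

\subsection{Functions on the cone}
For a weakly admissible pair, $\Pi_v$ has a model $\mS(X(F_v))$. It comes with
a map $\iota\colon\phi\mapsto\bar\phi$ to locally constant functions on
$Y(F_v)$. For an $S$-pair, $X=Y$ and $\bar\phi=\phi$. The following facts are
taken from \cite[Theorems 4.1, 6.5]{Savin}, \cite{MS} and \cite{SW} for
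$S$-pairs, and from \cite[Theorem 1.1.3, \S3, \S6]{KP} for $H$-pairs.

\begin{itemize}
\item[(L1)] For $h\in V(F_v)$ and $l\in L(F_v)$,
\[
\overline{hl\phi}(y)=\psi_y(h)\,|\omega(l)|^{d+1}\,\bar\phi(y^l).
\]
For $y\ne0$, the space $\Hom_{V(F_v)}(\Pi_v,\psi_y)$ is spanned by
$\phi\mapsto\bar\phi(y)$ if $y\in Y(F_v)$, and is zero otherwise.

\item[(L2)] There is a $G(\mO_v)$-fixed vector $\phi_v^0$ such that
$\bar\phi^0_v(y)=\sum_{0\le j\le m}q_v^{jd}$, where $\|a_vy\|=q_v^{-m}$.

\item[(L3)] For an admissible pair, the Jacquet module $(\Pi_v)_V$ is a direct
sum of two $L(F_v)$-modules. The first is the character $|\omega|^{d+1}$. On
the second, $G_1(F_v)$ acts by its minimal representation $\Pi_{1,v}$, and
$z\in Z_L(F_v)$ acts by $|\omega(z)|^{d+1}|\alpha(z)|^{-d}$.
\end{itemize}

Let $\mS(X_1(F_v))$ and $\phi^0_{1,v}$ be the model and the spherical vector
for $(G_1,M_1)$. The projections onto the two summands in (L3) define a
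functional $p_v$ and a surjection $\mB_v\colon\Pi_v\to\mS(X_1(F_v))$,
normalized by
\[
p_v(\phi_v^0)=\zeta_v(-d),\qquad \mB_v(\phi^0_v)=\phi^0_{1,v}.
\]
Near the vertex $\bar\phi_v^0(y)=\zeta_v(-d)+\zeta_v(d)\|a_vy\|^{-d}$, so
$p_v(\phi)$ is the constant part of the germ of $\bar\phi$.

\subsection{The model for an $H$-pair}
We recall the model of Kazhdan and Savin \cite{KS} in the coordinates of
\cite[\S1, \S3]{KP}. Let $\alpha_0$ be the highest root. Let $V^+$ be the
abelian subgroup generated by the root subgroups of $\alpha_0$, of
$\alpha_0-\alpha$, and of the $n$ roots of $V$ orthogonal to $\alpha$. It is
normalized by $s_\alpha$. Its characters $\psi_x$ have corresponding
coordinates $x=(u,x_0,x')$, where $x'=(x_1,\dots,x_n)$. The variety $X$ is the
set $u\neq0$.

\begin{itemize}
\item[(L4)] The model consists of locally constant functions on $X(F_v)$, and
evaluation at $x$ spans $\Hom_{V^+(F_v)}(\Pi_v,\psi_x)$. The element
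$\alpha^\vee(c)$ and the remaining root subgroups of $V$ act by the
substitutions $(u,x_0)\mapsto(cu,c^{-1}x_0)$ and $x_i\mapsto x_i+cu$,
$0\le i\le n$. For a certain cubic form $I$,
\[
(s_\alpha\phi)(u,x_0,x')=\psi_v\Big(-\frac{I(x')}{ux_0}\Big)\,\phi(-x_0,u,x')
\qquad(x_0\ne0).
\]

\item[(L5)] If $x_0\neq0$, the character $\psi_{(0,x_0,x')}$ of $V^+$ is the
restriction of $\psi_y$ for exactly one $y\in Y$. At this point
\[
\bar\phi(y)=\lambda_v\,|x_0|^{d+1}\lim_{u\to0}
\psi_v\Big(\frac{I(x')}{ux_0}\Big)\,\phi(u,x_0,x').
\]
\end{itemize}
The constant $\lambda_v$ fixes the scale of $\iota$, and we take
$\lambda_v=|a_v|^{(n+3)/2}$.

Let $x_*=(1,0,0)\in X$, and let $y_*\in Y$ be the point over $(0,1,0)$. Putting
$x'=0$ in the last two formulas gives
\begin{equation}\label{star}
\bar\phi(y_*)=\lambda_v\,(s_\alpha\phi)(x_*).
\end{equation}

\begin{Remark}\label{scaling}
In \cite{GK} the map $\iota$ is specified by reference to \cite[\S3]{KP}. There
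the additive character has conductor $\mO_v$, and $\lambda_v=1$. At the other
places a convention is needed. Ours is to pass to the model for
$\psi_v(a_v^{-1}\,\cdot)$ by rescaling the variables, as in \cite[\S1.2]{KP},
and to precompose the map of \cite{KP} with $\alpha_0^\vee(a_v)\in Z_L(F_v)$.
This element acts by
$\phi\mapsto|a_v|^{(n+3)/2}\phi(a_v^2u,a_vx_0,a_vx')$, which gives our
$\lambda_v$.

The proof does not depend on this convention. For any non-zero $\lambda_v$,
almost all equal to $1$, it shows that the coefficient of $\theta_X$ is
$\prod_v\lambda_v$ and that the other coefficients are as stated.
\end{Remark}

\section{The global model}\label{sec:global}

We form $\Pi=\mS(X(\A))$ as a restricted tensor product with respect to the
vectors $\phi_v^0$, and put $\phi^0=\otimes\phi_v^0$. Define
\[
\theta_X(\phi)=\sum_{x\in X(F)}\phi(x),\qquad
\theta_Y(\bar\phi)=\sum_{y\in Y(F)}\bar\phi(y).
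\]
For an admissible pair put $\mB=\otimes\mB_v$ and
\[
p(\otimes\phi_v)=\zeta(-d)\prod_v\frac{p_v(\phi_v)}{\zeta_v(-d)} .
\]
For an $H$-pair put $\lambda=\prod_v\lambda_v=|\Delta_F|^{-(n+3)/2}$.

We use one global fact about $\Pi$; see \cite{GRS}, and \cite{HM} for type $A$.
\begin{itemize}
\item[(A)] There is a non-zero $G(F)$-invariant functional on $\Pi$.
\end{itemize}
Several of the sources for (L1)--(L3) and (A) are written in characteristic
zero. We use these facts over function fields exactly as \cite{GK} does, where
they underlie the statement of the theorem.

Let $\theta$ be a $G(F)$-invariant functional, $H$ a unipotent subgroup, and
$\chi$ a character of $H(\A)$ trivial on $H(F)$. Using the invariant measure of
total mass one, put
\[
\theta^{H,\chi}(\phi)=\int_{H(F)\backslash H(\A)}\theta(h\phi)\,\chi(h)^{-1}\,dh,
\qquad\theta^H=\theta^{H,1}.
\]
If $w\in G(F)$ normalizes $H$, a change of variables gives
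\begin{equation}\label{conj}
\theta^{H,\chi}(w\phi)=\theta^{H,\chi^w}(\phi),\qquad\chi^w(h)=\chi(whw^{-1}).
\end{equation}
All Fourier expansions below are expansions of locally constant functions on
compact abelian groups, so they are finite sums.

\section{The functional $\theta_{G,L}$ and proof of the Main Theorem}
\label{sec:main}

\subsection{The main terms}

\begin{Prop}\label{mainterms}
Let $(G,L)$ be weakly admissible, and let $\theta\ne0$ be a $G(F)$-invariant
functional on $\Pi$. There is $c\neq0$ such that
\[
\theta^{V,\psi_y}(\phi)=c\,\bar\phi(y)\qquad(y\in Y(F)),
\]
and $\theta^{V,\psi_y}=0$ for all other $y\ne0$. Moreover,
\[
\theta-\theta^V=
\begin{cases}
c\,\theta_X&\text{for an $S$-pair},\\
c\,(\lambda\theta_X+\theta_Y\circ\iota)&\text{for an $H$-pair}.
\end{cases}
\]
\end{Prop}

\begin{proof}
By (L1), the coefficient at $y\neq0$ vanishes unless $y\in Y(F)$, and then it
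equals $c(y)\bar\phi(y)$ for some scalar $c(y)$. By \eqref{conj} and the
product formula, $c(y)$ is constant on the $L(F)$-orbit $Y(F)$. Call it $c$.
For an $S$-pair, expansion along $V$ gives the last formula.

For an $H$-pair, the substitutions in (L4) are transitive on $X(F)$. The same
argument therefore gives $\theta^{V^+,\psi_x}(\phi)=c'\phi(x)$ for all
$x\in X(F)$. Expanding along $V^+$, and then expanding $\theta^{[V,V]}$ along
$V/[V,V]$, we obtain
\[
\theta-\theta^V=c'\theta_X+c\,\theta_Y\circ\iota .
\]
By \eqref{star}, the character $\chi=\psi_{x_*}^{s_\alpha}$ is the restriction
of $\psi_{y_*}$ to $V^+$. By (L5), only $y_*$ contributes to the expansion of
$\theta^{V^+,\chi}$ along $V/V^+$. Hence
\[
c'(s_\alpha\phi)(x_*)=\theta^{V^+,\chi}(\phi)=c\,\bar\phi(y_*)
=c\lambda\,(s_\alpha\phi)(x_*),
\]
and $c'=c\lambda$.

If $c=0$, then $\theta=\theta^V$ is invariant under both $V(\A)$ and $G(F)$.
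All roots are Weyl conjugate, so $\theta$ is invariant under every
$N_\eta(F_v)$, and hence under $G(F_v)$. This is impossible, because $\Pi_v$ is
irreducible and non-trivial.
\end{proof}

Since $c$ is linear in $\theta$, the space of invariant functionals is
one-dimensional.

\begin{Def}\label{def:theta}
$\theta_{G,L}$ is the $G(F)$-invariant functional with $c=1$.
\end{Def}

In the rest of this section $(G,L)$ is admissible, $\theta=\theta_{G,L}$ and
$\theta_1=\theta_{G_1,M_1}$. It remains to prove that
$\theta^V=p+|\Delta_F|^{1/2}\theta_1\circ\mB$.

\subsection{The constant term}

\begin{Prop}\label{shape}
There are constants $c_0,c_1$ such that
$\theta^V=c_0\,p+c_1\,\theta_1\circ\mB$.
\end{Prop}

\begin{proof}
Regard $\theta^V$ as an $L(F)$-invariant functional on $\otimes'_v(\Pi_v)_V$.
Let $e_v$ be the projector onto the second summand of (L3) at the place $v$.

Take two places $v\ne v'$. The group of divisor classes of degree zero is
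finite, so some $z\in Z_L(F)\simeq F^\times$ has a divisor with support exactly
$\{v,v'\}$. By (L3) and the product formula, $z$ acts on the image of
$e_v(1-e_{v'})$ by the scalar $|\alpha(z)|_v^{-d}\neq1$. So $\theta^V$ vanishes
on this image, and by symmetry
\[
\theta^Ve_v=\theta^Ve_ve_{v'}=\theta^Ve_{v'} .
\]
Thus $\ell=\theta^Ve_v$ does not depend on $v$. The functional $\theta^V-\ell$
kills the second summand at every place, so it is a multiple of $p$. The
functional $\ell$ kills the first summand at every place, so it factors through
$\mB$. It is $G_1(F)$-invariant, and hence a multiple of $\theta_1\circ\mB$.
\end{proof}

To find $c_0$ and $c_1$ we integrate over a group normalized by $s_\alpha$. Let
$N'\subset N$ and $V'\subset V$ be obtained by omitting $N_\alpha$. Then
$N'=V'\rtimes N_L$, and $s_\alpha$ normalizes $N'$. Expansion along $V/V'$
gives
\begin{equation}\label{line}
\theta^{V',\psi_y}=\sum_{b\in F}\theta^{V,\psi_{y+by_\alpha}} .
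\end{equation}
For $y=0$ this reads
\begin{equation}\label{Vprime}
\theta^{V'}(\phi)=\sum_{b\in F^\times}\bar\phi(by_\alpha)+c_0\,p(\phi)
+c_1\,\theta_1(\mB\phi).
\end{equation}
The first two terms on the right are $N_L(\A)$-invariant functionals.

\subsection{The coefficient of the boundary map}

\begin{Prop}\label{c1}
$c_1=|\Delta_F|^{1/2}$.
\end{Prop}

\begin{proof}
Let $\gamma=\alpha+\beta=s_\alpha(\beta)$. Choose a simple root
$\delta\ne\alpha$ adjacent to $\beta$, and put
\[
t=\delta^\vee(a)\in G_1(\A),\qquad\phi=t\phi^0 .
\]
Then $\alpha(t)=1$ and $\beta(t)=\gamma(t)=a^{-1}$. The fundamental weights of
$\alpha$ and $\beta$ are trivial on $t$. Since $s_\alpha$ commutes with $t$, we
have $s_\alpha\phi=\phi$.

Let $\chi$ be the character of $N'$ which is $\psi$ on $N_\beta$ and is trivial
on the other root subgroups. By \eqref{conj},
\begin{equation}\label{twosides}
\theta^{N',\chi}(\phi)=\theta^{N',\chi^{s_\alpha}}(\phi).
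\end{equation}

For the left side, integrate \eqref{Vprime} over $N_L$ against $\chi^{-1}$.
Only the last term survives. By the definition of $\theta_1$, the integral over
$U$ is evaluation at the base point $y_\beta\in X_1(F)$, and this point is
fixed by $N\cap M_1$. By (L1) and (L2) for $(G_1,M_1)$, the left side is
\[
c_1\,(t\phi_1^0)(y_\beta)=c_1\,\phi^0_1(a^{-1}y_\beta)=c_1 .
\]

The character $\chi^{s_\alpha}$ is trivial on $N_L$. On $V'$ it equals
$\psi_y$ with $y=\pm y_\gamma$, and $y\in Y(F)$ because
$\gamma=s_\beta(\alpha)$. The only root of $V$ below $\gamma$ is $\alpha$.
Hence an element of $N_L$ with $\beta$-coordinate $r$ sends $y+by_\alpha$ to
$y+(b\pm r)y_\alpha$. In particular this whole line lies in $Y$. By
\eqref{line}, the right side of \eqref{twosides} is
\[
\int_{F\backslash\A}\sum_{b\in F}\bar\phi\big(y+(b+r)y_\alpha\big)\,dr
=\int_\A\bar\phi^0(a^{-1}y+ry_\alpha)\,dr .
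\]
By (L2), the last integrand is the characteristic function of $a^{-1}\mO$. Now
use \eqref{volume}.
\end{proof}

\subsection{The coefficient of the regularized value}

\begin{Prop}\label{c0}
$c_0=1$.
\end{Prop}

\begin{proof}
For $\phi=t\phi^0$ with $t\in T(\A)$, we have
\[
\bar\phi(ry_\alpha)=|\omega(t)|^{d+1}\sigma(a\alpha(t)r,d),\qquad
p(s_\alpha\phi)=\Big|\frac{\omega(t)}{\alpha(t)}\Big|^{d+1}\zeta(-d).
\]
The second equality holds because $s_\alpha(\omega)=\omega-\alpha$. Lemma
\ref{RR} therefore gives
\begin{equation}\label{limit}
\lim_{|r|\to0}|r|^{d+1}\sum_{b\in F^\times}\bar\phi(bry_\alpha)=p(s_\alpha\phi)
\end{equation}
for all $\phi$ in the linear span of $T(\A)\phi^0$.

Choose $z\in Z_L(\A)$ with $\kappa=|\alpha(z)|\ne1$. By (L3),
$\mB\circ z=\mu\mB$, where $\mu=|\omega(z)|^{d+1}\kappa^{-d}$. Take
\[
\phi=(z-\mu)(s_\alpha zs_\alpha^{-1}-\mu)\,\phi^0 .
\]
Since $T$ is commutative, $s_\alpha\phi=\phi$ and $\mB(t\phi)=0$ for all
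$t\in T(\A)$. Also
\[
p(\phi)=|\omega(z)|^{2d+2}(1-\kappa^{-d})(\kappa^{-d-1}-\kappa^{-d})\,\zeta(-d)
\neq0 .
\]
Put $f(r)=\theta^{N'}(\alpha^\vee(r)\phi)$ for $r\in\A^\times$. By
\eqref{conj} with $w=s_\alpha$ we have $f(r)=f(r^{-1})$, and by \eqref{Vprime}
\[
f(r)=|r|^{d+1}\Big(\sum_{b\in F^\times}\bar\phi(br^2y_\alpha)+c_0\,p(\phi)\Big).
\]
The sum vanishes for large $|r|$. So $|r|^{d+1}f(r^{-1})=c_0\,p(\phi)$ for
small $|r|$. On the other hand, \eqref{limit} with $r^2$ in place of $r$ shows
that $|r|^{d+1}f(r)\to p(\phi)$ as $|r|\to0$. Hence $c_0=1$.
\end{proof}

Propositions \ref{mainterms}, \ref{shape}, \ref{c1} and \ref{c0} prove Theorem
\ref{main}.

\section{Comparison with the Eisenstein series}\label{sec:eis}

Let $(G,L)$ be weakly admissible, with parameter $d\ge0$. We write weights
additively. Let $w_0$ and $w_0^L$ be the longest Weyl elements of $G$ and $L$,
and put $v_0=w_0w_0^L$. Let $P'$ be the standard parabolic subgroup with Levi
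factor $L'=w_0Lw_0^{-1}$. Write $\Delta_L,\Delta_{L'}$ for the sets of simple
roots of $L,L'$, and $\rho,\rho_L,\rho_{L'}$ for the half sums of positive
roots of $G,L,L'$. Put
\[
\chi_s=-s\,w_0(\omega)-\rho_{L'},\qquad
s_0=\la\rho-\rho_L,\alpha^\vee\ra-d-1 .
\]
Let $\mE(s,h)$ be the Eisenstein series induced from $P'$ whose spherical
section equals $|t|^{\chi_s+\rho}$ on $T(\A)$. With
$\xi(s)=q^{(g-1)s}\zeta(s)$, put
\[
c_w(s)=\prod_{\substack{\eta>0\\ w^{-1}\eta<0}}
\frac{\xi(\la\chi_s,\eta^\vee\ra)}{\xi(\la\chi_s,\eta^\vee\ra+1)},
\qquad
c_{G,L}=q^{(1-g)d}\Res_{s=s_0}\frac{c_{v_0}(s)}{\xi(s-s_0-d)} .
\]

The definition in \cite[\S6]{GK} starts from the known fact that $\mE$ has a
simple pole at $s_0$ whose residue generates a copy of $\Pi$; see \cite{GRS},
\cite{HM} and the references in \cite[\S5.1]{GK}. It then divides the residue
by $c_{G,L}$. By uniqueness,
$\Res_{s=s_0}\mE(s,h)=C\,\theta_{G,L}(h\phi^0)$ for some constant $C$. So that
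definition agrees with Definition \ref{def:theta} by the following statement.

\begin{Prop}
$C=c_{G,L}$.
\end{Prop}

\begin{proof}
Extend $\psi_{y_\alpha}$ to a character of $N$ trivial on $N_L$. The
corresponding Fourier coefficient of the residue at $t\in T(\A)$ is
$C\,|\omega(t)|^{d+1}\sigma(a\alpha(t),d)$. That of $\mE$ is
\begin{equation}\label{whit}
\sum_w\frac{c_w(s)}{\zeta(u_w)}\,|t|^{w^{-1}\chi_s+\rho}\,
\sigma(a\alpha(t),-u_w),
\qquad u_w=-\la w^{-1}\chi_s,\alpha^\vee\ra,
\end{equation}
summed over $w$ with $w^{-1}\Delta_{L'}>0$ and $w\alpha<0$. This is the usual
unfolding along Bruhat cells; compare \cite{FKP}. The cells with $w\alpha>0$
contribute zero. Each other cell gives the Gindikin--Karpelevich factor
\[
c_{ws_\alpha}(s)=c_w(s)\,q^{g-1}\zeta(u_w+1)/\zeta(u_w)
\]
times an $SL_2$ Whittaker integral, which equals
\[
q^{1-g}\,\zeta(u_w+1)^{-1}\,|t|^{w^{-1}\chi_s+\rho}\,\sigma(a\alpha(t),-u_w).
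\]

Restrict to the coset $\alpha(t)=a^{-1}$ of $(\ker\alpha)(\A)$, where all the
divisor functions equal $1$. Each Laurent coefficient at $s_0$ of the $w$-term
is $|t|^{w^{-1}\chi_{s_0}+\rho}$ times a polynomial in logarithms. Such
functions are linearly independent when their exponents are distinct modulo
$\mathbb R\alpha$. So the polar part of \eqref{whit} is unchanged if we keep
only the $w$ with
\[
w^{-1}\chi_{s_0}\in\nu+\mathbb R\alpha,\qquad
\nu=(d+1)\omega-\rho=v_0^{-1}\chi_{s_0}.
\]
We claim that only $w=v_0$ remains.

Comparing norms, $w^{-1}\chi_{s_0}$ is $\nu$ or $s_\alpha\nu$. Hence one of
$w,ws_\alpha$ has the form $v_0\tau$ with $\tau\nu=\nu$. The inverses of both
these elements keep $\Delta_{L'}$ positive, so $\tau^{-1}\Delta_L>0$.

The stabilizer of $\nu$ is generated by reflections. A positive root $\eta$
containing $\alpha$ with coefficient $j$ is orthogonal to $\nu$ exactly when
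its height is $j(d+1)$. This excludes $j=0$. It also excludes $j=2$, which
occurs only for the highest root of an $H$-pair, of odd height $11$, $17$ or
$29$. So $j=1$, and $\eta$ is unique. If $d=0$, then $\eta=\alpha$. If $d\ge1$,
then $\eta$ is the sum of the simple roots from $\alpha$ to the branch node. In
that case $s_\eta$ makes the branch root negative, so $\tau\neq s_\eta$. In
both cases $\tau\in\{1,s_\alpha\}$, and the condition $w\alpha<0$ gives
$w=v_0$.

The term of $v_0$ is
$c_{v_0}(s)\,\zeta(s-s_0-d)^{-1}|\omega(t)|^{d+1+s_0-s}$. It follows that
$c_{v_0}(s)/\zeta(s-s_0-d)$ has a simple pole at $s_0$ with residue $C$.
Rewriting $\zeta$ in terms of $\xi$ gives $C=c_{G,L}$.
\end{proof}

\end{document}
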